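# Sojourn time costs in the nondegenerate slowdown diffusion regime: Asymptotically optimal scheduling of parallel servers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the minimization of long-run average sojourn time costs for a parallel server system in the many-server heavy traffic regime where waiting and service times are comparable. Service requirements are generally distributed, the scheduler may have side information on them, costs need not be convex, and service may or may not be preemptive. We prove that the optimal cost converges and identify its limit. The limit is the value of a one-dimensional Brownian control problem whose running cost comes from a control problem for a single customer. In general the problem does not reduce to one with queue-length costs, and preemption has first-order value even when service times are exponential.

## 1. Introduction

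The sojourn time of a customer is the sum of its waiting and service times. In the two classical heavy traffic regimes one of these terms is negligible: the service time when the number of servers is fixed, and the waiting time in the Halfin–Whitt regime [8]. Both survive when a system with $N$ servers has utilization $1-O(1/N)$. This is the *nondegenerate slowdown* (NDS) regime, studied by Whitt [19] and Atar [2]. Control problems with sojourn time costs were proposed in [2] as the problems particular to it.

The optimality results known for this regime concern other costs. Atar and Solomon [4] treated headcount and queue-length costs with interruptible service. Atar and Gurvich [3] treated queue-length costs for heterogeneous server pools. Both papers assume exponential service times. A heuristic reduction of sojourn time costs to queue-length costs appears in [3, Section 2.3]. Its justification, its scope and the treatment of general service times were left open there.

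Results from neighboring settings do not answer these questions. Convex delay costs are well understood in the conventional regime [14, 18], and under special conditions in the Halfin–Whitt regime [7]. Index rules that account for the service time as well as the delay have been derived as heuristics [1, 12]. For the mean sojourn time with $N$ identical servers, the SRPT and Gittins policies are optimal in heavy traffic when $N$ is fixed [6, 10, 17]. However, the gap in the mean number in system allowed by [10] is of order $N\log(1/(1-\rho))$, which in the NDS regime exceeds the optimum itself.

In this paper we solve the sojourn time problem for the parallel server model with complete resource pooling [9], under the long-run average criterion. The optimal cost $V^N$ satisfies

$$
\lim_{N\to\infty}V^N=\inf_{b>w_0}\mathbb E\,C_*(b+Y).
$$

Here $Y$ is an exponential random variable with an explicit mean. The quantity $C_*(w)$ is the least expected cost of steering a *single* customer through the system, subject to two constraints in expectation: the customer uses each pool for a prescribed time, and the time integral of its remaining work is $w$. The number $w_0$ is the lower end of the feasible values of $w$. Preemption and size information enter only through the strategies available to that customer. The first constraint alone gives a relaxation in the spirit of Whittle [20], which in general is not tight here.

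The formula settles the question about the reduction. For the networks of [3] with strictly convex, superlinear costs, the reduction gives the optimal nonpreemptive cost if and only if each class is served at the same speed by all the pools it uses. The formula also gives closed expressions for the optimal first and second moments of the sojourn time with identical servers.

The lower bound (Theorem 2.1) views the treatment of each customer as a single-customer strategy, and prices it according to the current workload. It then uses a work decomposition identity of the kind found in [10, 15].

The upper bound (Theorem 5.1) is harder. Spare capacity amounts to $O(1)$ servers, so the mean number of servers lost by accident must tend to zero, although demand fluctuates by $\sqrt N$. We let most customers follow a single-customer strategy, an idea also used for restless bandits [11]. The others are used to track a target workload in each pool, with a safety margin as in [3, 5]. Under preemption the margin is held by low-priority customers. Without preemption it is held in a queue, and Wiener's theorem shows that this queue does not empty.

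We write $C$ for constants that may depend on the model, on the order of a moment and on parameters fixed earlier, but not on $N$ or on time. For a sequence of random variables and an integer $t$, set $\langle X\rangle_t=t^{-1}\sum_{n=0}^{t-1}\mathbb EX_n$. For a quantity depending on $N$ and $t$, the symbol $o(1)$ means that the upper limit of its absolute value as $t\to\infty$ tends to zero as $N\to\infty$.

Section 2 presents the model, the lower bound and the consequences of the formula. Section 3 collects preliminary results. The lower bound is proved in Section 4, and policies that attain it are constructed in Section 5.

## 2. The model and a lower bound on performance

### 2.1. Model, scaling, heavy traffic assumptions

There are finitely many customer classes $i$ and server pools $j$. In the $N$th system, pool $j$ has $N_j$ servers and class $i$ arrives at rate $\Lambda_i$, where

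$$
N_j=\nu_jN+O(\sqrt N),\qquad \Lambda_i=\lambda_iN+O(\sqrt N),\qquad \nu_j,\lambda_i>0,\qquad \sum_i\lambda_i=1 .
$$

Service times are of order one. Setting $n=N^2$ and accelerating time by $N$ gives the scaling of [3]. The system starts empty.

Class-$i$ interarrival times are i.i.d. copies of $U_i/\Lambda_i$. Each class-$i$ customer carries an independent copy of a pair $(Z_i,S_i)$. The *size* $S_i$ is the amount of processing it requires. The *signal* $Z_i$ takes values in a Borel space and is observed on arrival. Thus $Z_i=S_i$ models known sizes and a constant $Z_i$ models unknown sizes. The variables $U_i$ and $S_i$ are positive, have mean one and have finite moments of all orders. The arrival processes and the pairs are mutually independent. A server in pool $j$ processes a class-$i$ customer at speed $\mu_{ij}\ge0$.

**Assumption 2.1 (Heavy traffic and complete resource pooling).** There are $\theta_i>0$ and $z_j>0$ with $\theta_i\mu_{ij}\le z_j$ for all $i,j$, such that the following hold.

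1. The set $\mathcal E=\{(i,j):\theta_i\mu_{ij}=z_j\}$ of *efficient* activities forms a connected graph on the classes and pools.
2. There is a matrix $\xi$, positive on $\mathcal E$ and zero elsewhere, with $\sum_j\mu_{ij}\xi_{ij}=\lambda_i$ and $\sum_i\xi_{ij}=\nu_j$.

It follows that $\theta\cdot\lambda=z\cdot\nu$, and we normalize this number to be one. The heavy traffic and pooling assumptions of [3] correspond to the case where $\mathcal E$ is a tree. We assume throughout that

$$
\beta_N:=\sum_jz_jN_j-\sum_i\theta_i\Lambda_i\to\beta\in(0,\infty),\qquad
\sigma^2:=\sum_i\lambda_i\theta_i^2(\operatorname{Var}U_i+\operatorname{Var}S_i)>0 .
$$

A *policy* is a measurable rule that assigns each present customer either to a pool with $\mu_{ij}>0$ or to the waiting room, denoted by $0$. At most $N_j$ customers are in pool $j$. The assignment is right-continuous and changes finitely often in bounded intervals. At time $t$ it depends only on the arrivals, signals and departures up to $t$, and on an independent random seed. The rule is defined for all sizes in $(0,\infty]$. Servers may idle while customers wait.

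We treat two problems together. In the *preemptive* problem all policies are allowed, and interrupted service may be resumed in any compatible pool. In the *nonpreemptive* problem a customer that enters a pool stays there until it departs.

### 2.2. Cost functional and asymptotic lower bound

A class-$i$ customer with sojourn time $T$ costs $c_i(T)$.

**Assumption 2.2.** We have $c_i(t)=\int_0^tc_i'(s)\,ds$, where $c_i'\ge0$ is locally bounded and $c_i'(t)/t^{q_i-1}\to\gamma_i\in(0,\infty)$ as $t\to\infty$, for some $q_i\ge1$.

No convexity is required. Put $q=\max_iq_i$, and note that

$$
t^{q_i}\le C(1+c_i(t)),\qquad c_i'(t)\le C(1+t)^{q_i-1}. \tag{2.1}
$$

Customer $k$ has arrival time $a_k$, size $S_k$ and sojourn time $T_k$. We omit the class index when it is determined by the customer. The cost of a policy and the optimal cost are

$$
J^N=\limsup_{t\to\infty}\frac1{Nt}\,\mathbb E\sum_{a_k\le t}c(T_k),\qquad V^N=\inf_{\text{policies}}J^N .
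$$

We now describe the single-customer problem. An *itinerary* is a list of *stages*, each consisting of a location (a pool or $0$) and a duration. Let $\iota(s)$ be the location at age $s$. For a class-$i$ customer of size $S$, let $x(s)=\int_0^s\mu_{i\iota(r)}dr$, where $\mu_{i0}=0$, and define

$$
T=\inf\{s:x(s)\ge S\},\qquad \tau_j=\int_0^T1_{\{\iota(s)=j\}}ds,\qquad H=\theta_i\int_0^T(S-x(s))\,ds. \tag{2.2}
$$

A *plan* $\pi$ is a joint law of a class, a pair $(Z,S)$ and an itinerary, with the following properties.

- The class is $i$ with probability $\lambda_i$, and the pair then has the law of $(Z_i,S_i)$.
- The itinerary is conditionally independent of $S$ given the class and the signal.
- The itinerary uses only efficient activities and ends with a service stage of infinite duration.
- For some constant $M$, there are at most $M$ stages and the total waiting time is at most $M$.

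In the nonpreemptive problem, the itinerary must consist of at most one waiting stage followed by one service stage.

We write $\pi[\cdot]$ for expectation under $\pi$. Mixtures of plans are plans, and every plan has $z\cdot\pi[\tau]=1$. The *direct plan* $\pi^0$ sends a class-$i$ customer at once, and for good, to pool $j$ with probability $\mu_{ij}\xi_{ij}/\lambda_i$. It has $\pi^0[\tau]=\nu$. Define

$$
w_0=\inf\{\pi[H]:\pi[\tau]=\nu\},\qquad
C_*(w)=\inf\{\pi[c(T)]:\pi[\tau]=\nu,\ \pi[H]=w\}. \tag{2.3}
$$

An additional initial wait of length $d$ increases $\pi[H]$ by $d$. Hence $C_*$ is finite and convex on $(w_0,\infty)$, and is $O(w^q)$ at infinity. Let $Y$ be exponential with mean $\sigma^2/(2\beta)$, and put

$$
V=\inf_{b>w_0}\mathbb E\,C_*(b+Y). \tag{2.4}
$$

The law of $b+Y$ is the stationary law of a Brownian motion with drift $-\beta$ and variance $\sigma^2$, reflected upward at $b$. Each of the two problems has its own $V^N$, $w_0$, $C_*$ and $V$.

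**Theorem 2.1.** *In both problems, $\liminf_{N\to\infty}V^N\ge V$.*

Theorem 5.1 gives the matching upper bound, so that $V^N\to V$. In the nonpreemptive problem it requires each $S_i$ to be nonarithmetic, that is, not concentrated on the multiples of a constant.

### 2.3. Discussion

*On the reduction to queue-length costs.* Consider the nonpreemptive problem without signals, with $\mathcal E$ a tree. Let the $c_i$ be strictly convex and continuously differentiable, with $q_i>1$. Put $\lambda_{ij}=\mu_{ij}\xi_{ij}$ and

$$
\Gamma(y)=\min\Big\{\sum_{\mathcal E}\lambda_{ij}\,\mathbb E\,c_i(d_{ij}+S_i/\mu_{ij}):\ d_{ij}\ge0,\ \sum_{\mathcal E}\theta_i\lambda_{ij}d_{ij}=y\Big\}.
$$

The heuristic of [3] gives each class a single delay and averages the cost over the service time. It therefore leads to the function $\tilde\Gamma$ obtained by requiring that $d_{ij}$ not depend on $j$.

**Proposition 2.1.** *In this setting $V=\mathbb E\,\Gamma(Y)$. This equals $\mathbb E\,\tilde\Gamma(Y)$ if, for each $i$, the speed $\mu_{ij}$ is the same for all $j$ with $(i,j)\in\mathcal E$. Otherwise it is strictly smaller.*

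*Proof.* On a tree, the constraint $\pi[\tau]=\nu$ forces activity $(i,j)$ to have probability $\lambda_{ij}$. By Jensen's inequality the delay on each activity may be taken constant. Thus $C_*(w_0+y)=\Gamma(y)$, which is nondecreasing, and the formula for $V$ follows. If the speeds are equal, Jensen's inequality also gives $\Gamma=\tilde\Gamma$.

In general the minimizer is unique. It satisfies $\mathbb E\,c_i'(d_{ij}+S_i/\mu_{ij})\ge p\theta_i$ for a multiplier $p$, with equality when $d_{ij}>0$. As $y\to\infty$ we have $p\to\infty$, so eventually all $d_{ij}$ are positive. Different speeds then force different delays, and $\Gamma(y)<\tilde\Gamma(y)$ for all large $y$. ∎

The optimal policy thus makes the customers of a slow pool wait less than those of a fast pool. This cannot be expressed through the class queue lengths.

*On preemption.* For the queue-length costs of [3], preemption brings no asymptotic gain. Take instead one class with exponential sizes and no signal, two pools with speeds $\mu_1>\mu_2$, and $c(t)=t^2$. By memorylessness $\pi[H]=\theta\,\pi[T]$, so $w_0=\theta(\nu_1+\nu_2)$ in both problems.

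The number $\Gamma(0)$ is the second moment of a nondegenerate mixture of exponentials, so it exceeds $2(\nu_1+\nu_2)^2$. With preemption, serve the customer in pool 2 up to a fixed age and then in pool 1, choosing the age so that $\pi[\tau]=\nu$. Then $T$ has increasing hazard rate, so $\pi[T^2]\le2(\nu_1+\nu_2)^2$. The preemptive $C_*(w_0+y)$ is therefore below $\Gamma(y)$ for small $y$, and never above it. Hence the preemptive value is strictly smaller.

*On identical servers.* For each class define the largest mean residual size

$$
m_i=\sup_X\frac{\mathbb E(S_i-X)^+}{\mathbb P(S_i>X)}\in[1,\infty]. \tag{2.5}
$$

The supremum is over $X\in[0,\infty]$ that are conditionally independent of $S_i$ given $Z_i$, with $\mathbb P(S_i>X)>0$. In the nonpreemptive problem $X$ is restricted to $\{0,\infty\}$.

Consider one class and one pool with $\lambda=\nu=\mu=1$. Then $w_0=\mathbb ES^2/2$. Each unit of expected waiting adds at most $m_1$ to $\pi[H]$, and this ratio can be approached. So the optimal mean sojourn time converges to

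$$
V=1+\frac{\sigma^2}{2\beta m_1}.
$$

For $c(t)=t^2$ without preemption, put $\hat S=\mathbb E[S\mid Z]$. A delay $d$ with $\mathbb E[d\hat S]=y$ costs $\mathbb ES^2+2y+\mathbb Ed^2$. By the Cauchy–Schwarz inequality the best $d$ is proportional to $\hat S$, and

$$
V=\mathbb ES^2+\frac{\sigma^2}{\beta}+\frac{\sigma^4}{2\beta^2\,\mathbb E\hat S^2}.
$$

*On the free boundary.* The infimum in (2.4) cannot be replaced by $b=w_0$. Take two classes with exponential sizes and no signals, and two pools of different speeds with $\mu_{1j}=2\mu_{2j}$. Let $c_i(t)=\gamma_it$ with $\gamma_1>\gamma_2$, and $x_i=\pi[T;\text{class }i]$. Then $\pi[H]=\theta_1(x_1+2x_2)$, the cost is $\gamma\cdot x$, and $x_1+x_2\ge\nu_1+\nu_2$, with equality for plans without waiting. Such plans cover a nondegenerate interval of values of $w$, on which $C_*$ has slope $(\gamma_2-\gamma_1)/\theta_1<0$. For large $\beta$ it is therefore suboptimal to keep the workload minimal.

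*On what remains open.* We do not treat systems without resource pooling, bounded costs, or the nonpreemptive upper bound for arithmetic sizes. We also make no claim that an index rule attains $V$.

## 3. Preliminaries

### 3.1. The scaled workload

*Slot* $n$ is the interval $(n,n+1]$. Let $A_i(n)$ be the number of class-$i$ arrivals in it, and let $\rho_i(n)$ be the time from $n$ to the next class-$i$ arrival. Let $\mathcal G_n$ be generated by the seed, by the arrival times, signals and sizes of the customers that have arrived by time $n$, and by the $\rho_i(n)$. Lorden's inequality [13] and the standard moment bounds for renewal processes give, for every $m$,

$$
\mathbb E\rho_i(n)^m\le CN^{-m},\qquad
\mathbb E\big[|A_i(n)-\Lambda_i(1-\rho_i(n))^+|^m\,\big|\,\mathcal G_n\big]\le CN^{m/2}. \tag{3.1}
$$

Let $Nw(t)$ be the sum of the remaining sizes of the present customers, weighted by $\theta$. Then

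$$
N\big(w(n+1)-w(n)\big)=\sum_{k\text{ in slot }n}\theta S_k-\sum_jz_jN_j+L_n . \tag{3.2}
$$

Here $L_n\ge0$ is the capacity lost in slot $n$. It accrues at rate $z_j$ for each idle server of pool $j$, and at rate $z_j-\theta_i\mu_{ij}$ for each server of pool $j$ that works on class $i$. The rest of this subsection and Lemma 3.1 apply to any adapted $w\ge0$ that satisfies (3.2) with $0\le L_n\le CN$.

Put $\tilde w(n)=w(n)-N^{-1}\sum_i\theta_i\Lambda_i\rho_i(n)$. Let $U_k/\Lambda_i$ be the class-$i$ interarrival time that follows a class-$i$ customer $k$. Then

$$
\tilde w(n+1)=\tilde w(n)+\varepsilon_n+\frac{L_n}N,\qquad
\varepsilon_n=\frac1N\Big(\sum_{k\text{ in slot }n}\theta(S_k-U_k)-\beta_N\Big). \tag{3.3}
$$

By Wald's identities, the Burkholder–Rosenthal inequality and (3.1), for $m\ge2$,

$$
\begin{gathered}
\mathbb E[\varepsilon_n|\mathcal G_n]=-\beta_N/N,\qquad
\mathbb E[|\varepsilon_n|^m|\mathcal G_n]\le CN^{-m/2},\\
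N\,\mathbb E[\varepsilon_n^2|\mathcal G_n]=\sigma^2+O\Big(N^{-1/2}+\sum_i\rho_i(n)\Big).
\end{gathered} \tag{3.4}
$$

### 3.2. Auxiliary results

**Lemma 3.1.** *Suppose that $\mathbb Ew(t)/t\to0$ as $t\to\infty$, for each $N$. Then $\langle L\rangle_t\to\beta_N$. If $f$ is bounded and Lipschitz and $g(x)=\mathbb Ef(x+Y)$, there are $\chi_n\in[\tilde w(n+1)-L_n/N,\ \tilde w(n+1)]$ such that*

$$
\beta\langle f(w)\rangle_t=\langle L\,g(\chi)\rangle_t+o(1).
$$

*Proof.* The first claim follows by summing (3.3). Let $G'=g$. By the mean value theorem,

$$
G(\tilde w(n+1))-G(\tilde w(n)+\varepsilon_n)=g(\chi_n)L_n/N .
$$

Since $Y$ is exponential, $\beta g-\frac12\sigma^2g'=\beta f$. In particular $g'$ is bounded and Lipschitz. Taylor's formula and (3.4) give

$$
N\,\mathbb E\big[G(\tilde w(n)+\varepsilon_n)-G(\tilde w(n))\,\big|\,\mathcal G_n\big]
=-\beta f(w(n))+O\Big(|\beta_N-\beta|+N^{-1/2}+\sum_i\rho_i(n)\Big).
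$$

Sum over $n<t$. The boundary terms vanish after division by $t$, because $G$ is Lipschitz. ∎

**Lemma 3.2.** *Let $X_n\ge0$ be adapted, with $X_{n+1}\le\max(X_n+\eta_n,\Xi_n)$ and $\Xi_n\ge0$. Suppose that $\mathbb E[\eta_n|\mathcal G_n]\le-\epsilon<0$, and that $\mathbb E[|\eta_n|^m|\mathcal G_n]\le C_m\epsilon$ for all $m\ge2$. Then, for integers $m\ge1$,*

$$
\langle X^m\rangle_t\le C\Big(1+\epsilon^{-1}\langle\Xi^{m+1}\rangle_t+(\epsilon t)^{-1}\mathbb EX_0^{m+1}\Big),
$$

*where $C$ depends only on $m$ and the constants $C_m$.*

*Proof.* We have $X_{n+1}^{m+1}\le|X_n+\eta_n|^{m+1}+\Xi_n^{m+1}$. By Taylor's formula, the conditional mean of the first term on the right is at most

$$
X_n^{m+1}-(m+1)\epsilon X_n^m+C\epsilon(1+X_n^{m-1})\le X_n^{m+1}-\epsilon X_n^m+C\epsilon .
$$

Take expectations and sum over $n<t$. ∎

### 3.3. The single-customer problem

Since $\mathcal E$ is connected, there is a linear map $v\mapsto\eta(v)$, from $z^\perp$ to matrices supported on $\mathcal E$, with $\sum_j\mu_{ij}\eta_{ij}=0$ and $\sum_i\eta_{ij}=v_j$. Indeed, in the variables $z_j\eta_{ij}$ these are flow equations on a connected graph, with total supply $z\cdot v=0$. For small $v$, replacing $\xi$ by $\xi+\eta(v)$ in the definition of $\pi^0$ gives a direct plan $\pi^v$ with $\pi^v[\tau]=\nu+v$.

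Call $(\alpha,p,y)$ a *certificate* if, for all plans $\pi$,

$$
\pi[c(T)]\ge\alpha+p\,\pi[H]+y\cdot(\pi[\tau]-\nu). \tag{3.5}
$$

**Lemma 3.3.** (i) *There are certificates $(\alpha_r,p_r,y_r)$, $r\ge1$, such that the functions $f_r(w)=\max_{r'\le r}(\alpha_{r'}+p_{r'}w)$ have the following properties: $f_1\equiv\inf_{(w_0,\infty)}C_*$, $f_r\uparrow C_*$ on $(w_0,\infty)$, and $f_r\uparrow\infty$ on $(-\infty,w_0)$.*

(ii) *If $q_i=1$, every certificate with $p>0$ satisfies $p\theta_im_i\le\gamma_i$.*

*Proof.* (i) The set of pairs $(\pi[H],\pi[\tau])$ is a convex subset of $\mathbb R\times(\nu+z^\perp)$. It contains $(w,\nu)$ for all $w>w_0$. Mixing with the plans $\pi^v$ shows that these points are interior. The least cost given the pair is a nonnegative convex function, so it has a subgradient at each of them. This yields a certificate with $\alpha+pw=C_*(w)$. Take one for each rational $w>w_0$.

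Similarly, the least cost given $\pi[\tau]$ alone has a subgradient at $\nu$. Its value at $\nu$ is $\inf C_*$, since a short initial wait changes the cost little. This gives $f_1$.

Finally, the least value of $\pi[H]$ given $\pi[\tau]$ has a subgradient at $\nu$. So there is $y$ with $\pi[H]+y\cdot(\pi[\tau]-\nu)\ge w_0$ for all plans. Hence $(rw_0,-r,-ry)$ is a certificate for every $r\ge1$.

(ii) Take $X$ as in (2.5). Modify $\pi^0$ so that a class-$i$ customer waits for a time $d$ once it has received $X$ units of processing. This leaves $\tau$ unchanged and increases $\pi[H]$ by $\lambda_i\theta_id\,\mathbb E(S_i-X)^+$. As $d\to\infty$, the cost increases by $\lambda_i\gamma_id\,\mathbb P(S_i>X)+o(d)$. Insert this in (3.5), divide by $d$ and let $d\to\infty$. ∎

## 4. Proof of the lower bound

### 4.1. Proof of Theorem 2.1

It suffices to consider a sequence of policies with $J^N$ bounded. The main estimate is the following.

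**Proposition 4.1.** *For each $N$, $\mathbb Ew(t)/t\to0$ as $t\to\infty$. If $f$ is the maximum of the functions $\alpha+pw$ over finitely many certificates, then*

$$
\liminf_{t\to\infty}\langle f(w)\rangle_t\le J^N+o(1).
$$

*Proof of Theorem 2.1.* Apply Proposition 4.1 to $f_r$, and Lemma 3.1 to the bounded Lipschitz function $f_r\wedge r$. Since $L_n\ge0$ and $\langle L\rangle_t\to\beta_N$,

$$
\liminf_NJ^N\ge v_r:=\inf_{x\in\mathbb R}\mathbb E(f_r\wedge r)(x+Y).
$$

It remains to show that $\sup_rv_r\ge V$. If $C_*$ is nonincreasing, then $V=\inf C_*$ and this follows from $f_r\ge f_1$.

Otherwise, for some $r$, the function $f_r$ tends to infinity at both ends of the line. If $\sup_rv_r<\infty$, points $x_r$ that attain $v_r$ to within $1/r$ then form a bounded sequence. Let $x$ be a limit point. By continuity and monotone convergence,

$$
\sup_rv_r\ge\mathbb E\lim_rf_r(x+Y).
$$

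The right side is infinite if $x<w_0$, and equals $\mathbb EC_*(x+Y)$ if $x\ge w_0$. In the latter case it is at least $V$. For $x=w_0$ this uses $\mathbb EC_*(b+Y)\to\mathbb EC_*(w_0+Y)$ as $b\downarrow w_0$, which follows from the form of the exponential density. ∎

### 4.2. Proof of Proposition 4.1

Write $[X]=(Nt)^{-1}\mathbb E\sum_{a_k\le t}X_k$. By (2.1), $[T^{q_i};\text{class }i]\le C$ for large $t$. In particular $[T]\le C$.

*Step 1: Stability.* The number of customers present at time $t$ is at most the number of arrivals in $(t-\sqrt t,t]$ plus $t^{-1/2}\sum_{a_k\le t}T_k$. For fixed $N$ its mean is $O(\sqrt t)$. The Cauchy–Schwarz inequality gives $\mathbb Ew(t)=O(t^{3/4})$, and hence $\langle L\rangle_t\to\beta_N$.

Let $\varrho_k$ be the time that customer $k$ spends in inefficient activities. Then $\varrho_k\le CS_k$, and

$$
[\varrho]\le C\langle L\rangle_t/N+C\,\mathbb Ew(t)/t=o(1). \tag{4.1}
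$$

*Step 2: From customers to plans.* Let $\iota_k$ be the itinerary that the policy would give customer $k$ if $S_k$ were replaced by $\infty$. It is a function of the primitives other than $S_k$, and the customer follows it until it departs. Define $\tau_k$ and $H_k$ by (2.2).

Fix $M$. Let $\omega_k$ be the time that customer $k$ spends waiting at ages above $M$, and let $H_k^{\rm late}$ be the part of $H_k$ accrued during that time. Put $T_k^\circ=T_k-\omega_k$ and $H_k^\circ=H_k-H_k^{\rm late}$.

Modify $\iota_k$ in two ways. Delete all waiting at ages above $M$. Replace each inefficient stage by an efficient one that supplies the same processing. Let $T_k',\tau_k',H_k'$ be the resulting quantities. Then $T_k^\circ,T_k'\le M+CS_k$, and

$$
|T_k'-T_k^\circ|+|\tau_k'-\tau_k|\le C\varrho_k,\qquad |H_k'-H_k^\circ|\le CS_k\varrho_k .
$$

By (2.1), (4.1) and the Cauchy–Schwarz inequality,

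$$
\big[\,|c(T')-c(T^\circ)|+|\tau'-\tau|+|H'-H^\circ|\,\big]=o(1). \tag{4.2}
$$

Fix an integer $\ell$, divide time into blocks of length $\ell$, and let $t$ be a multiple of $\ell$. Index the given certificates by $r$. On each block, let $r(s)$ be the first index that maximizes $\alpha_r+p_rw$ at the start of the block. Put $r_k=r(a_k)$ and $\phi_r=t^{-1}\mathbb E\int_0^t1_{\{r(s)=r\}}ds$.

The pair $(Z_k,S_k)$ is independent of $(a_k,r_k)$, given the class. Given $Z_k$ as well, $S_k$ is independent of $(a_k,r_k,\iota_k)$. Consider the mean empirical measure, normalized by $Nt$, of the signals, sizes and modified itineraries of the class-$i$ customers with $a_k\le t$ and $r_k=r$. By (3.1) it has mass $\lambda_i\phi_r+o(1)$. After normalization it has the right signal and size law and the conditional independence required of a plan.

Cut each itinerary after $M'$ stages and, where needed, end it with an infinite efficient stage. The normalized measures then define a plan for each $r$, with an arbitrary choice for any class of mass zero. Apply (3.5) and let $M'\to\infty$. Each customer departs after finitely many stages, and all quantities are bounded by a polynomial in $M+S$, so dominated convergence applies. Multiply by $\phi_r$, sum over $r$ and use (4.2) to obtain

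$$
[c(T^\circ)]\ge\sum_r\phi_r(\alpha_r-y_r\cdot\nu)+[\,p_{r_k}H^\circ_k+y_{r_k}\cdot\tau_k\,]-o(1). \tag{4.3}
$$

*Step 3: From customer averages to time averages.* A customer that does not depart in its own block either has $T_k>\sqrt\ell$ or arrives in the last $\sqrt\ell$ time units of the block. The $[\cdot]$-measure of such customers is at most $C\ell^{-1/2}+o(1)$.

Let $B_j(s)$ be the number of busy servers in pool $j$. By the Cauchy–Schwarz inequality and the bound on $\langle L\rangle_t$,

$$
[y_{r_k}\cdot\tau_k]=\frac1{Nt}\mathbb E\int_0^ty_{r(s)}\cdot B(s)\,ds+O(\ell^{-1/4})+o(1)
=\sum_r\phi_r\,y_r\cdot\nu+O(\ell^{-1/4})+o(1). \tag{4.4}
$$

Put $p_+=\max(0,\max_rp_r)$. Writing $w$ as a sum over customers, we get in the same way

$$
\frac1t\mathbb E\int_0^tp_{r(s)}w(s)\,ds\le[p_{r_k}H_k^\circ]+p_+[H^{\rm late}]+O(\ell^{-1/4})+o(1). \tag{4.5}
$$

The constants in the $O$ terms depend on $M$ but not on $\ell$.

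*Step 4: Late waiting.* We claim that

$$
p_+[H^{\rm late}]\le[c(T)-c(T^\circ)]+\epsilon_M,\qquad\text{where }\epsilon_M\to0\text{ as }M\to\infty. \tag{4.6}
$$

We may assume $p_+>0$, and we argue class by class.

If $q_i>1$, choose $0<\eta<q_i-1$. Then $H^{\rm late}\le\theta_iM^{-\eta}ST^{1+\eta}$. By Hölder's inequality the class contributes $O(M^{-\eta})$ to the left side.

If $q_i=1$, fix an age $s>M$. Let $X$ be the processing that $\iota_k$ supplies by age $s$ when $a_k\le t$ and $\iota_k(s)=0$, and let $X=\infty$ otherwise. Apply (2.5) and integrate over $s$. Restricted to class $i$, this gives $[H^{\rm late}]\le\theta_im_i[\omega]$. By Lemma 3.3(ii), $p_+[H^{\rm late}]\le\gamma_i[\omega]$. Finally, $T^\circ\ge M$ whenever $\omega>0$, so $c_i(T)-c_i(T^\circ)\ge\omega\inf_{s\ge M}c_i'(s)$. Since $[\omega]\le C$ and $c_i'(s)\to\gamma_i$, (4.6) follows.

*Step 5: Conclusion.* Combining (4.3)–(4.6),

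$$
[c(T)]\ge\frac1t\mathbb E\int_0^t\big(\alpha_{r(s)}+p_{r(s)}w(s)\big)ds-\epsilon_M-O(\ell^{-1/4})-o(1).
$$

The mean distance of $w(s)$ from its value at the start of the block is at most $C\ell N^{-1/2}+N^{-1}\sum\mathbb EL_n$, where the sum is over the block. Its time average is $o(1)$. As $f$ is Lipschitz, the integral term equals $\langle f(w)\rangle_t+o(1)$. Let $t$, $N$, $\ell$ and $M$ tend to infinity, in this order. ∎

## 5. Asymptotic optimality in heavy traffic

### 5.1. The policy

Fix $b>w_0$, $\delta\in(0,1/2)$ and $\bar b>b$. Choose nearly optimal plans on a fine grid in $[b,\bar b]$, and interpolate linearly by mixing. This gives plans $\pi(u)$, $u\ge b$, constant for $u\ge\bar b$, with

$$
\pi(u)[\tau]=\nu,\qquad\pi(u)[H]=u\wedge\bar b,\qquad\pi(u)[c(T)]\le C_*(u\wedge\bar b)+\delta . \tag{5.1}
$$

Let $M$ be a constant as in the definition of a plan, common to all of them. Put $\Pi_u=(1-\delta)\pi(u)+\delta\pi^0$. Customers drawn from the first component are labeled *planned*, and the others *direct*. The *mark* of a customer consists of its class, signal, size, itinerary and label.

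Every customer is committed to an itinerary on arrival. Let $W_j(t)$ be the total time that the present customers have yet to spend in service in pool $j$. Let $\hat W_j(t)$ be its conditional mean given the observed history. For an itinerary put

$$
H_j=\int_0^Ts\,1_{\{\iota(s)=j\}}ds .
$$

This is the time integral of the customer's contribution to $W_j$ if it is never delayed, and $\sum_jz_jH_j=H$.

Define a safety margin $\psi$ and a target $h$ by

$$
\psi(u)=\delta(K+u\wedge\bar b)+(u-\bar b)^+,\qquad h_j(u)=\Pi_u[H_j]+\psi(u)\nu_j .
$$

The constant $K\ge1$ depends only on the model and is chosen in the proof of Lemma 5.2. The function $h$ is Lipschitz, and $z\cdot h(u)=u+\delta_1$, where $\delta_1=\delta(K+\pi^0[H])$.

The policy maintains a parameter $u_n$, with $u_0=b$, and tries to keep

$$
D(n)=W(n)/N-h(u_n)
$$

small. Put $\kappa=N^{-1/4}$, and take $N$ large.

(i) *Tracking.* At time $n$, let $\varsigma(n)$ be the vector of signs, $\pm1$, of $\hat W(n)/N-h(u_n)$. Set

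$$
u_{n+1}=\max\{b,\ u_n+\kappa\,z\cdot\varsigma(n)\},\qquad
\Delta(n)=h(u_{n+1})-h(u_n)-\kappa\varsigma(n).
$$

Then $\Delta_0(n):=z\cdot\Delta(n)/z_1$ is nonnegative, and it vanishes unless $u_{n+1}=b$. Let $v(n)\in z^\perp$ be $\Delta(n)$ with $\Delta_0(n)$ subtracted from its first coordinate. All of these quantities are $O(\kappa)$.

(ii) *Itineraries.* A customer arriving in slot $n$ is planned with probability $1-\delta$. Its itinerary is then drawn from $\pi(u_n)$, given its class and signal. Otherwise it is direct, and its itinerary is drawn from $\pi^{v(n)/\delta}$. The draws use fresh randomness, which we regard as part of the signal.

At time $n+1/2$, $\lfloor N\Delta_0(n)\rfloor$ *dummy* customers are created, each needing one unit of time in pool 1. They count as direct customers of size one, but have no cost. Serving a dummy is how the policy idles deliberately. We reserve the word *idle* for a server that has neither a real nor a dummy customer.

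(iii) *Service in the nonpreemptive problem.* When its waiting stage ends, a customer joins the queue of its pool. Each pool serves its queue first come, first served, and does not idle while the queue is nonempty.

(iv) *Service in the preemptive problem.* Planned customers start with high priority, and at most $(1-\delta/2)N_j$ high-priority customers may be in pool $j$. One that finds this quota full is *demoted* to low priority for good. Direct customers have low priority. All servers not used by high-priority customers are offered to the low-priority customers whose current stage is in that pool, preemptively and in order of arrival. The itinerary of a customer is paused while it is denied a server.

There is one safeguard in (iv). If more than $K'N$ planned customers are present at time $n$, where $K'=1+\sup_u\Pi_u[T]$, then every customer of slot $n$ that was drawn as planned is *redrawn* from $\pi^0$ and becomes direct.

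**Theorem 5.1.** *Consider the preemptive problem, or the nonpreemptive problem with each $S_i$ nonarithmetic. For every $\epsilon>0$, the parameters $b,\delta,\bar b$ can be chosen so that the policy above satisfies $\limsup_NJ^N\le V+\epsilon$. Consequently,*

$$
\lim_{N\to\infty}V^N=V=\inf_{b>w_0}\mathbb E\,C_*(b+Y).
$$

A diagonal argument then gives a single sequence of policies that attains $V$.

From now on the workload includes the dummies, so that

$$
w(n)=z\cdot W(n)/N=u_n+\delta_1+z\cdot D(n). \tag{5.2}
$$

Equation (3.2) holds with $L_n$ equal to the $z$-weighted idle time in slot $n$ plus $z_1\lfloor N\Delta_0(n)\rfloor$.

Put $e(n)=(\hat W(n)-W(n))/N$. Let $A^{(k)}$ be the number of real arrivals in the slot of customer $k$, and set

$$
R_n=1+\max\{S_k+A^{(k)}/N:\ k\text{ is present at some time in slot }n\},
$$

with $\max\emptyset=0$. The first proposition gives crude bounds. What matters is that the exponent 16 does not depend on $m$.

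**Proposition 5.1.** *For every $m\ge2$ and all $t$,*

$$
\Big\langle w^m+R^m+|D|^m+N^{m/2}|e|^m+\sum_{k\text{ in slot }n}T_k^m\Big\rangle_t\le CN^{16}.
$$

Say that events $\mathcal O_n$ hold *with overwhelming probability* (w.o.p.) if $\limsup_t\langle1-1_{\mathcal O_n}\rangle_t=O(N^{-m})$ for every $m$. This property is preserved when $\mathcal O_n$ is replaced by its intersection over all slots within distance $N$ of $n$. Let $T_k^0$ be the sojourn time that the itinerary of customer $k$ would give without delays.

**Proposition 5.2.** *The following hold w.o.p.*

(i) *$|D(n)|\le C\kappa$, and no server is idle in slot $n$.*

(ii) *In the nonpreemptive problem, every customer of slot $n$ has $T_k\le T_k^0+3\psi(u_n)$.*

(iii) *In the preemptive problem, no customer of slot $n$ is redrawn, the planned ones have $T_k=T_k^0$, and the direct ones have $T_k\le T_k^0+6\psi(u_n)/\delta$.*

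*Proof of Theorem 5.1.* By Proposition 5.1 and the Cauchy–Schwarz inequality, the complement of an event that holds w.o.p. contributes $O(N^{-m})$, for every $m$, to each of the averages below. Proposition 5.1 also gives $\mathbb Ew(t)=O(\sqrt t)$ for fixed $N$, so Lemma 3.1 applies.

By Proposition 5.2(i), w.o.p., $L_n>0$ implies that dummies are created in slot $n$. In that case $L_n=O(\kappa N)$ and $u_{n+1}=b$. By (5.2) and (3.1), $\chi_n=b+\delta_1+O(\kappa)$ w.o.p. whenever $L_n>0$. Lemma 3.1 therefore gives, for every bounded Lipschitz $f$,

$$
\langle f(w)\rangle_t=\mathbb Ef(b+\delta_1+Y)+o(1).
$$

Next apply Lemma 3.2 to $X_n=(\tilde w(n)-b-\delta_1-1)^+$, with $\eta_n=\varepsilon_n$, $\epsilon=\beta/(2N)$ and $\Xi_n=X_{n+1}1_{\{L_n>0\}}$. Since $\Xi_n=0$ w.o.p., $\limsup_t\langle w^m\rangle_t$ is bounded in $N$ for every $m$. Together with (5.2), this shows that

$$
\langle\Phi(u)\rangle_t=\mathbb E\Phi(b+Y)+o(1) \tag{5.3}
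$$

for every continuous $\Phi$ of polynomial growth.

In the nonpreemptive problem take $\Phi(u)=\Pi_u[c(T+3\psi(u))]$. In the preemptive problem take $\Phi(u)=\Pi_u[c(T+6\delta^{-1}\psi(u)1_{\{\text{direct}\}})]$. Given $\mathcal G_n$, the marks first drawn in slot $n$ have density $1+O(\kappa)$ with respect to $\Pi_{u_n}$. Hence Proposition 5.2, (3.1) and (5.3) give

$$
\limsup_NJ^N\le\mathbb E\Phi(b+Y).
$$

On $[b,\bar b]$ we have $\psi(u)=\delta(K+u)$. By (2.1) and (5.1),

$$
\Phi(u)\le C_*(u)+C_0\delta(1+u)^{q+1}\quad(b\le u\le\bar b),\qquad
\Phi(u)\le C_\delta(1+u)^{q+1}\quad(u\ge b).
$$

Here $C_0$ does not depend on $\delta$ or $\bar b$, and $C_\delta$ does not depend on $\bar b$. Let $\bar b\to\infty$, then let $\delta\to0$, and finally optimize over $b$. ∎

### 5.2. Proof of Proposition 5.1

*Step 1: Sojourn times.* In the nonpreemptive problem, a customer queues for at most $W_j/N_j$, evaluated when it joins the queue. In the preemptive problem, while customer $k$ is denied a server in pool $j$, at least $\delta N_j/2$ servers there work on customers that arrived no later than $k$. Its total delay is thus at most $\sum_j2W_j(a_k)/(\delta N_j)$. In both problems, for $k$ in slot $n$,

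$$
T_k\le C(1+S_k+w(n)+I_n), \tag{5.4}
$$

where $NI_n$ is the total size arriving in $(n,n+M+1]$. All moments of $I_n$ are bounded.

Customer $k$ is present in at most $T_k+2$ slots. So (5.4) and the Cauchy–Schwarz inequality give, for every $r$,

$$
\langle R^r\rangle_t\le C+\frac Ct\,\mathbb E\sum_{a_k\le t}(S_k+A^{(k)}/N)^r(T_k+2)\le CN(1+\langle w^2\rangle_t)^{1/2}. \tag{5.5}
$$

*Step 2: The estimation error.* Given the observed history, the sizes of the present customers are independent. Each has its original law given the signal, conditioned to exceed the processing received. Their contributions to $W_j(n)$ are each at most $CR_n$, and sum to at most $CNw(n)$. Symmetrization and Khintchine's inequality give, for $r\ge2$,

$$
\mathbb E|e(n)|^r\le CN^{-r/2}\,\mathbb E(R_nw(n))^{r/2}. \tag{5.6}
$$

*Step 3: Idleness.* We claim that

$$
\text{if a server of pool }j\text{ is idle in slot }n,\text{ then }W_j(n+1)\le CNR_n^2. \tag{5.7}
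$$

At an instant of idleness, at most $CNR_n$ customers contribute to $W_j$. In the nonpreemptive problem, each is either in service or still in its waiting stage. Those in the waiting stage come from the last $M+2$ slots, and each slot that has a present customer had at most $NR_n$ arrivals.

In the preemptive problem, each is either in service or planned. Consider the last slot in which a planned customer that is still present arrived. At most $K'N$ planned customers were present at its start, and at most $NR_n$ arrived during it.

Each customer contributes at most $CR_n$, and the input during slot $n$ is at most $CNR_n^2$. This proves (5.7).

*Step 4: The recursion for $D$.* Define $\zeta_j(n)$ by writing the input to $W_j$ in slot $n$ as $N_j+N\Delta_j(n)+N\zeta_j(n)$. Then

$$
D_j(n+1)=D_j(n)-\kappa\varsigma_j(n)+\zeta_j(n)+N^{-1}(\text{idle time of pool }j\text{ in slot }n). \tag{5.8}
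$$

Given $\mathcal G_n$, the itineraries of slot $n$ come from a plan with mean $\tau$ equal to $\nu+v(n)$, whether or not there is a redraw. By (3.1) and Rosenthal's inequality, there are a constant $C_1$ and variables $\zeta_n'\ge0$, with $\mathbb E[(\zeta_n')^m|\mathcal G_n]\le CN^{-m/2}$ for every $m$, such that

$$
|\zeta_j(n)|\le C_1\sum_i(\rho_i(n)\wedge1)+\zeta_n',\qquad
\rho_i(n+1)\le\rho_i(n)-\rho_i(n)\wedge1+\zeta_n'. \tag{5.9}
$$

For the second inequality, include in $\zeta_n'$ the longest interarrival time that starts in slot $n$. Note also that $|\zeta_j(n)|\le CR_n^2$.

The sign $\varsigma_j(n)$ is that of $D_j(n)$ whenever $|D_j(n)|>|e_j(n)|$. So (5.8) gives

$$
|D_j(n+1)|\le\max\{|D_j(n)|-\kappa,\ |e_j(n)|+\kappa\}+|\zeta_j(n)|, \tag{5.10}
$$

unless pool $j$ idles in slot $n$ and $D_j(n+1)>0$. In that exceptional case, $D_j(n+1)\le CR_n^2$ by (5.7).

Apply Lemma 3.2 to $X_n=|D_j(n)|+C_1\sum_i\rho_i(n)$, with

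$$
\eta_n=-\kappa+C\zeta_n',\qquad\epsilon=\kappa/2,\qquad\Xi_n=C\Big(|e(n)|+R_n^2+\sum_i\rho_i(n+1)\Big).
$$

Its hypotheses hold by (5.9) and (5.10). We obtain

$$
\langle|D|^{m+1}\rangle_t\le CN\big\langle|e|^{m+2}+R^{2m+4}\big\rangle_t. \tag{5.11}
$$

*Step 5: Closing the estimates.* Suppose that $L_n>0$. Then either $u_{n+1}=b$, or some pool $j$ idles in slot $n$. In the latter case, (5.7) gives

$$
\delta\nu_ju_{n+1}\le h_j(u_{n+1})\le CR_n^2+|D(n+1)| .
$$

By (5.2) and (5.8), in either case $w(n+1)\le C(R_n^2+|D(n)|)$. Lemma 3.2, applied to $\tilde w(n)^+$ with $\eta_n=\varepsilon_n$ and $\epsilon=\beta/(2N)$, gives

$$
\mathfrak M:=1+\langle w^m\rangle_t\le CN\big\langle|D|^{m+1}+R^{2m+2}\big\rangle_t. \tag{5.12}
$$

The number $\mathfrak M$ is finite, because the workload is bounded by the total input.

Let $m\ge4$ be an integer. By (5.5), $\langle R^r\rangle_t\le CN\mathfrak M^{1/4}$ for every $r$. Since $(m+2)/2\le3m/4$, (5.6) and Hölder's inequality give

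$$
\langle|e|^{m+2}\rangle_t\le C\mathfrak M^{3/4}\langle R^{2m+4}\rangle_t^{1/4}\le CN\mathfrak M^{13/16}.
$$

Now (5.11) and (5.12) yield $\mathfrak M\le CN^3\mathfrak M^{13/16}$, that is, $\mathfrak M\le CN^{16}$. The other bounds follow from (5.4)–(5.6) and (5.11). Other values of $m$ follow by monotonicity. ∎

### 5.3. Proof of Proposition 5.2

Put $\ell=N^{1/100}$. By Proposition 5.1, (3.1), (5.9) and Markov's inequality, w.o.p.,

$$
w(n),\ |D(n)|\le\sqrt\ell,\qquad|e(n)|,\ |\zeta(n)|\le\kappa/2. \tag{5.13}
$$

Also, w.o.p.,

$$
\text{every customer present at some time within }10\ell\text{ of }n\text{ has }T_k\le\ell. \tag{5.14}
$$

Indeed, a customer with $T_k>\ell$ spoils at most $CT_k$ values of $n$, and $T_k1_{\{T_k>\ell\}}\le\ell^{1-m}T_k^m$ for every $m$.

We use two lemmas, proved in Section 5.4. The first is a law of large numbers for the marks.

**Lemma 5.1.** *Let $F_1,F_2\ge0$ be fixed measurable functions of the mark, with $F_1\le C(1+S)$. Evaluate them at the marks as first drawn. Then w.o.p., simultaneously for all $x\ge0$ and all $s,s'$ within $4\ell$ of $n$,*

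$$
\#\{k:a_k\le s,\ a_k+F_1(k)>s',\ F_2(k)>x\}
=N\,\Pi_{u_n}\big[(F_1+s-s')^+;F_2>x\big]+O(N^{4/5}).
$$

*The estimate holds whether or not dummies are counted. Moreover, w.o.p., no customer that arrived before $n-5\ell$ is counted.*

The second lemma says that a pool with enough work does not idle. Put

$$
y_j(n)=W_j(n)/N-\Pi_{u_n}[H_j]=\psi(u_n)\nu_j+D_j(n).
$$

In the nonpreemptive problem, let $\vartheta_j(s)$ be the time that the customer at the head of the queue of pool $j$ has spent in that queue. Set $\vartheta_j(s)=0$ if the queue is empty.

**Lemma 5.2.** *The constant $K$ can be chosen, depending only on the model, so that the following hold w.o.p.*

(i) *There is no demotion or redraw in slot $n$, and $|W(s)-W(n)|\le C\ell N^{4/5}$ for $|s-n|\le3\ell$.*

(ii) *If $y_j(n)\ge K\delta\nu_j/2$, no server of pool $j$ is idle in slot $n$. In the nonpreemptive problem, $\vartheta_j\le2y_j(n)/\nu_j$ throughout the slot. In the preemptive problem, every direct customer of pool $j$ that arrives in the slot is delayed by at most $5y_j(n)/(\delta\nu_j)$.*

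*Proof of Proposition 5.2.* Recall that $\psi\ge K\delta$. By Lemma 5.2(ii), w.o.p., idleness of pool $j$ in slot $n$ implies $D_j(n)<-K\delta\nu_j/2$. By Lemma 5.2(i), it then implies $D_j(n+1)<0$. So the exception to (5.10) does not occur, and by (5.13), w.o.p.,

$$
|D_j(n+1)|\le\max\{|D_j(n)|-\kappa/2,\ 2\kappa\}.
$$

Iterate this over the $\lceil2\sqrt\ell/\kappa\rceil$ slots that precede $n$, starting from $|D_j|\le\sqrt\ell$. We get $|D_j(n)|\le2\kappa$ w.o.p.

Consequently, w.o.p., $y_j(n')=\psi(u_n)\nu_j+O(\kappa\ell)$ for all $j$ and all $n'$ within $2\ell$ of $n$. Lemma 5.2 applies in all these slots, and by (5.14) the customers of slot $n$ depart during them. This gives (i) and (iii). It also gives (ii), because $\vartheta_j(s)$ is at least the time that any queued customer has spent in the queue. ∎

### 5.4. Proofs of auxiliary lemmas

*Proof of Lemma 5.1.* A customer that arrived before $n-5\ell$ is counted only if $C(1+S_k)>n-4\ell-a_k$. The mean number of such customers is at most $CN\sum_{r\ge\ell-1}\max_i\mathbb P(C(1+S_i)>r)$, which is $O(N^{-m})$ for every $m$. Dummies contribute $O(\kappa\ell N)=O(N^{4/5})$.

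Fix $(s,s',x)$, condition on all arrival times, and reveal the marks in order of arrival. W.o.p. there are $O(N\ell)$ relevant customers. By Azuma's inequality, w.o.p. the count differs by $O(N^{3/5})$ from the sum of the successive conditional probabilities.

The parameter $u$ changes by $O(\kappa)$ per slot. So the conditional probability for a class-$i$ customer $k$ differs by $O(\kappa\ell)$ from

$$
\Pi_{u_n}(F_1>s'-a_k,\ F_2>x\mid\text{class }i).
$$

The total error from this replacement is $O(\kappa\ell^2N)=O(N^{4/5})$.

The displayed expression is a monotone function of $a_k$ with values in $[0,1]$. W.o.p., the number of class-$i$ arrivals in every subinterval of $[n-5\ell,n+4\ell]$ differs from $N\lambda_i$ times its length by $O(N^{3/5})$. We may therefore replace the sum over $a_k$ by an integral. Extending that integral to $(-\infty,s]$ has a negligible effect and gives the stated expression.

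For uniformity, apply this with $s,s'$ on a grid of mesh $N^{-1/2}$. All $\Pi_u$ are dominated by one finite measure, namely the sum of the finitely many plans involved. Take $x$ from a set of $O(\sqrt N)$ points such that $F_2$ falls in each open gap with measure at most $N^{-1/2}$. At these points treat both $F_2>x$ and $F_2\ge x$. The count is monotone in each of $s,s',x$. By the Cauchy–Schwarz inequality, the main term changes by $O(\ell N^{3/4})$ across a grid cell. A union bound completes the proof. ∎

*Proof of Lemma 5.2.* We work on the intersection of (5.13), (5.14) and finitely many events from Lemma 5.1, taken over neighboring slots. Write $\Pi=\Pi_{u_n}$. Error terms are uniform on this event.

*Step 1: Proof of* (i). Let $s\le s'$ be within $4\ell$ of $n$. Count the customers that arrive by time $s$ and whose first-drawn itinerary, followed without delay, places them in pool $j$ at time $s'$. Apply Lemma 5.1 to the beginning and the end of each of the at most $M$ stages, truncated at $T$. The count is

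$$
N\,\Pi\Big[\int_{s'-s}^\infty1_{\{r<T,\ \iota(r)=j\}}dr\Big]+O(N^{4/5}). \tag{5.15}
$$

The same formula holds separately for each label.

In the preemptive problem, take $s'=s$. The high-priority demand for pool $j$ is at most $(1-\delta)\nu_jN+O(N^{4/5})$, which is below the quota. So w.o.p. there is no demotion in slot $n$. By (5.14), w.o.p. no demoted customer is present at time $n$. The number of planned customers present is then at most $N\Pi[T]+O(N^{4/5})<K'N$. So w.o.p. there is no redraw in slot $n$. We may thus assume that no demotion or redraw occurs within $10\ell$ of $n$.

In both problems, a customer that would be in pool $j$ at time $s$ in the absence of delays is in fact in service there or waiting for a server there. By (5.15), at most $O(N^{4/5})$ servers are idle at any time within $4\ell$ of $n$.

Next apply Lemma 5.1 with $F_1=0$ and $F_2=\tau_j$, and integrate over $0\le x\le\ell$. The input to $W_j$ in $(s',s]$ is $N\nu_j(s-s')+O(\ell N^{4/5})$. By the bound on idleness, the output has the same form. This proves (i).

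For the rest of the proof fix $j$, and suppose that $y=y_j(n)\ge K\delta\nu_j/2$. Shift time so that $n=0$.

*Step 2: The nonpreemptive problem.* Write $\vartheta=\vartheta_j$. Throughout $[s-\vartheta(s),s]$, all servers of pool $j$ work on customers that were present at the start of that interval. By (5.14) and (i),

$$
0\le\vartheta(s)\le W_j(s-\vartheta(s))/N_j\le C(1+y)\le Cy,\qquad|s|\le2\ell .
$$

Also, $s-\vartheta(s)$ is nondecreasing.

Let $d_k$ be the length of the waiting stage of customer $k$. A customer of pool $j$ has not started service by time $s$ if $a_k+d_k>s-\vartheta(s)$, and only if $a_k+d_k\ge s-\vartheta(s)$. Moreover,

$$
W_j(s)=\int_0^\ell\#\{k:a_k\le s,\ \tau_j(k)>x,\ k\text{ has not started service by time }s-x\}\,dx .
$$

Apply Lemma 5.1 with $F_1=d$, $F_2=\tau_j$ and $s'=s-x-\vartheta(s-x)$. Its main term is continuous in $s'$, so the distinction between $>$ and $\ge$ is immaterial. For $|s|\le\ell$ we get

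$$
W_j(s)/N=\int_0^\ell\Pi\big[d+x+\vartheta(s-x);\ \tau_j>x\big]dx+o(1).
$$

Since $\Pi[H_j]=\Pi[d\tau_j+\tau_j^2/2]$, part (i) turns this into

$$
\int_0^\ell\Pi(\tau_j>x)\,\vartheta(s-x)\,dx=y+o(1),\qquad|s|\le\ell . \tag{5.16}
$$

We claim that, for large $N$, $0<\vartheta\le2y/\nu_j$ on $[0,1]$. If not, choose a sequence $N\to\infty$ of realizations on which this fails. Along a subsequence, $u_n\wedge\bar b$ converges to some $u$, and the functions $y^{-1}\vartheta1_{[-2\ell,2\ell]}$ converge weakly-$*$ in $L^\infty(\mathbb R)$ to some $\vartheta_\infty$. The kernels in (5.16) converge in $L^1$ to $\mathsf k(x)=\Pi_u(\tau_j>x)1_{\{x\ge0\}}$. Hence

$$
\mathsf k*\vartheta_\infty=1\ \text{ on }\mathbb R,\qquad\int\mathsf k=\nu_j .
$$

At a frequency $\omega\ne0$, the Fourier transform of $\mathsf k$ is $\Pi_u[e^{\mathrm i\omega\tau_j}-1]/(\mathrm i\omega)$. The real part of the numerator is at most $\delta\pi^0[\cos(\omega\tau_j)-1]$. This is negative because the sizes are nonarithmetic.

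Wiener's theorem [16, Chapter 9] states that if $\mathsf k\in L^1(\mathbb R)$ has a Fourier transform with no real zeros, then the only $g\in L^\infty(\mathbb R)$ with $\mathsf k*g=0$ is $g=0$. Therefore $\vartheta_\infty=1/\nu_j$ almost everywhere.

Since $s-\vartheta(s)$ is nondecreasing, for every $\eta>0$,

$$
\frac1\eta\int_s^{s+\eta}\vartheta-\eta\ \le\ \vartheta(s)\ \le\ \frac1\eta\int_{s-\eta}^s\vartheta+\eta .
$$

After division by $y$, both averages converge to $1/\nu_j$ uniformly on $[0,1]$. As $y$ is bounded below and $\eta$ is arbitrary, $\vartheta/y\to1/\nu_j$ uniformly on $[0,1]$. This contradiction proves the claim. The queue is therefore nonempty throughout the slot, and no server is idle.

*Step 3: The preemptive problem.* Integrate (5.15) for the planned customers over $s'\in[s,s+\ell]$. Their contribution to $W_j(s)/N$ is $(1-\delta)\pi(u_n)[H_j]+o(1)$. By (i), the contribution of the direct customers is

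$$
F(s)=y+\delta\pi^0[H_j]+o(1),\qquad|s|\le3\ell .
$$

Take $K\ge4\max_j\pi^0[H_j]/\nu_j$, so that $F(s)\le2y$. While a direct customer is denied a server, at least $\delta N_j/2$ servers work on earlier direct customers. So any direct customer of pool $j$ that arrives in $[-2\ell,2\ell]$ is delayed by at most

$$
\bar d:=5y/(\delta\nu_j).
$$

This is the asserted bound on the delay. By (5.13), $\bar d\le\ell$.

Suppose that a server of pool $j$ is idle at a time $s\in[0,1]$. Then all present direct customers of the pool are in service. By (5.15) there are at most $2\delta\nu_jN$ of them, and each satisfies $a_k+\tau_j(k)>s-\bar d$. Fix $x_0\ge1$ and bound the remaining time of each by $x_0+(\tau_j-x_0)^+$. Apply Lemma 5.1 with $F_1=\tau_j$, $F_2=\tau_j1_{\{\text{direct}\}}$ and $s'=s-\bar d$, and integrate over $x_0\le x\le\ell$. We obtain

$$
\begin{aligned}
y\le F(s)+o(1)&\le2\delta\nu_jx_0+\delta\pi^0\big[(\tau_j+\bar d)(\tau_j-x_0)^+\big]+o(1)\\
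&\le2\delta\nu_jx_0+\delta\pi^0[\tau_j^2]+5y\,\nu_j^{-1}\pi^0[(\tau_j-x_0)^+]+o(1).
\end{aligned}
$$

Choose $x_0$ so that $10\,\pi^0[(\tau_j-x_0)^+]\le\nu_j$ for all $j$. Then

$$
y\le2\delta\big(2\nu_jx_0+\pi^0[\tau_j^2]\big)+o(1).
$$

If $K>4\max_j\big(2x_0+\pi^0[\tau_j^2]/\nu_j\big)$, this contradicts $y\ge K\delta\nu_j/2$ for large $N$. Both $x_0$ and $K$ depend only on the model, as required. ∎
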